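\documentclass[11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm}

\title[Global MT for bounded complexity in all dimensions]{Global Mizohata--Takeuchi for Sets of Bounded Complexity in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mi}{2\pi\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{abstract}
We prove the global Mizohata--Takeuchi inequality, with no loss, for the indicator function of any semialgebraic set of bounded complexity in $\R^n$, $n\ge2$, and any compact uniformly convex $C^2$ hypersurface. The case $n=2$ is a recent theorem of Hao, Wang and Zhang. The result also covers convex hypersurfaces of finite type and the light cone. The proof combines a version of the inequality in which lines are replaced by Lipschitz curves with an o-minimal argument that controls those curves. For general semialgebraic weights we obtain the inequality with no loss in the plane, and with a logarithmic loss in higher dimensions.
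\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Given a compact hypersurface $\Sigma\subset\R^n$ with surface measure $d\sigma$, write
\[
Ef(z):=\int_\Sigma e^{\mi z\cdot\zeta}f(\zeta)\,d\sigma(\zeta),\qquad z\in\R^n .
\]
The global Mizohata--Takeuchi conjecture predicted that if $\Sigma$ is $C^2$ and uniformly convex, then every weight $w\ge0$ satisfies
\begin{equation}\label{MT}
\int_{\R^n}|Ef|^2w\lesssim \|Xw\|_\infty\|f\|_{L^2(\Sigma)}^2,
\qquad \|Xw\|_\infty:=\sup_{\ell\text{ line}}\int_\ell w\,d\mathcal H^1 .
\end{equation}
Cairo \cite{Cai25} showed that this is false. Hao, Wang and Zhang \cite[Theorem 1.2]{HWZ26} then proved that \eqref{MT} does hold when $n=2$ and $w$ is the indicator function of an open semialgebraic set of bounded complexity. We prove this in every dimension, under a weaker hypothesis on $\Sigma$.

Throughout, $n=d+1\ge2$, and $B_r$ is the open ball of radius $r$ about the origin of $\R^d$. For a convex $C^1$ function $\phi$, let
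\[
D(\xi,\eta):=\phi(\xi)-\phi(\eta)-\nabla\phi(\eta)\cdot(\xi-\eta)
\]
be the height of its graph at $\xi$ above the tangent plane at $\eta$.

\begin{definition}
Let $K\ge1$. A convex function $\phi\in C^1(B_{10})$ is \emph{$K$-balanced} if $D(\xi,\eta)\le KD(\eta,\xi)$ for all $\xi,\eta\in B_{10}$. A compact $C^1$ hypersurface is \emph{balanced} if it is covered by finitely many invertible affine images of graphs $\{(\xi,\phi(\xi)):\xi\in B_1\}$ of such functions.
\end{definition}

Uniformly convex $C^2$ hypersurfaces are balanced. So are smooth convex hypersurfaces of finite line type, the truncated light cone, and smooth plane curves of finite type, with or without inflection points (Subsection \ref{ss:balanced}). For $U\subset\R^n$ put $L_U:=\|X\one_U\|_\infty$.

\begin{theorem}[Main Theorem]\label{main}
Let $n\ge2$, let $\Sigma\subset\R^n$ be a compact balanced hypersurface, and let $U\subset\R^n$ be semialgebraic of complexity at most $k$. Then
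\[
\int_U|Ef|^2\lesssim_{\Sigma,k}L_U\|f\|_{L^2(\Sigma)}^2\qquad\text{for all }f\in L^2(\Sigma).
\]
For the graph over $B_1$ of a $K$-balanced function, with the measure $d\xi$, the constant depends only on $n$, $k$ and $K$.
\end{theorem}

Our second result concerns weights that are not indicator functions.

\begin{theorem}\label{weights}
Let $w:\R^n\to[0,\infty)$ be semialgebraic of complexity at most $k$.
\begin{enumerate}
\item[(a)] If $n=2$ and $\Sigma$ is a compact uniformly convex $C^2$ curve, then \eqref{MT} holds with a constant depending only on $\Sigma$ and $k$.
\item[(b)] If $n\ge2$, $\Sigma$ is compact and balanced, and $w$ is supported in a ball of radius $R\ge2$, then \eqref{MT} holds with constant $C_{\Sigma,k}\log R$.
\end{enumerate}
\end{theorem}

The proof of Theorem \ref{main} is independent of \cite{HWZ26}. The proof of Theorem \ref{weights} uses two results of that paper, which we recall in Section \ref{s:weights}. We do not know whether the logarithm in (b) can be removed for $n\ge3$, or whether Theorem \ref{main} holds for every $C^2$ hypersurface; see Remark \ref{nonconvex} for a partial statement.

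\subsection{Related historical background}
Inequality \eqref{MT} comes from the well-posedness theory of Schr\"odinger-type equations; see \cite{BRV97}. It holds for the sphere and radial weights \cite{BRV97,CSV07}. For arbitrary weights supported in a ball of radius $R$ and uniformly convex $C^2$ hypersurfaces, Carbery, Iliopoulou and Wang \cite{CIW24} proved it with a loss of $R^{\frac{n-1}{n+1}+\varepsilon}$. Cairo and Zhang \cite{CZ25} showed that this power is optimal in that class. Cairo, Fenves, Kova\v c, Oliveira, Zakharov and Zhang \cite{CFK26} showed that a power loss occurs even for the sphere and the paraboloid. Thus some restriction on the weight is needed even in Theorem \ref{weights}(b). For weights satisfying dimensional conditions, see \cite{Sha26} and its references.

The closest earlier work is \cite{HWZ26}. There the planar problem is reduced to uniform bounds for one-dimensional oscillatory singular integrals, together with the inequality $|U|\lesssim_kL_U^2$. In higher dimensions, related $L^2$ estimates on neighbourhoods of algebraic varieties appear in Guth's transverse equidistribution argument \cite{Gut18} and in \cite{GWZ22}. Weights made of flat or curved slabs transversal to the normals of $\Sigma$ are treated in \cite{CIW24}.

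\subsection{Proof outline}
Write $z=(x,t)\in\R^d\times\R$ and regard $t$ as time. For $A>0$, the \emph{width} of a Borel function $\mu\ge0$ is
\[
W_A(\mu):=\sup\Big\{\int_\R\mu(\gamma(t),t)\,dt:\ \gamma:\R\to\R^d,\ \Lip\gamma\le A\Big\}.
\]
This notion is taken from the work of Alberti, Cs\"ornyei and Preiss \cite{ACP10} on Lipschitz functions.

We first show that \eqref{MT} is true for all weights if $\|Xw\|_\infty$ is replaced by the width. A weight of small width is dominated by a superposition of nearly horizontal Lipschitz graphs, and the classical energy flux argument applies to each graph.

We then bound the width of two averages of $\one_U$. One is the average at unit scale, when $L_U\le1$. The other is a frequency-localized piece of $\one_U$ that oscillates along all the relevant directions. Both are controlled by the rate at which lines cross $\partial U$. A Lipschitz curve may cross $\partial U$ arbitrarily often. We show, however, that a fixed proportion of its integral is captured by one curve from a fixed o-minimal family, and almost every translate of that curve crosses $\partial U$ boundedly often. This step involves no summation over scales, which is why no logarithm appears.

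Finally, we expand $|Ef|^2$ by a Whitney decomposition, as in Tao, Vargas and Vega \cite{TVV98}, and stop at caps of height $1/L_U$. After rescaling, the first width bound handles the near diagonal terms. By convexity, a chord joining two separated caps is transversal to both. The second width bound therefore shows that the off diagonal terms at height $h$ contribute $O(1/h)$. These contributions form a geometric series with sum $O(L_U)$.

\subsection{Organization of the paper}
Section \ref{s:tame} lists the facts from tame geometry that we use, and Section \ref{s:examples} gives examples. Section \ref{s:reduction} reduces Theorem \ref{main} to Theorems \ref{flux} and \ref{width}. These are proved in Sections \ref{s:flux} and \ref{s:width}. Section \ref{s:weights} proves Theorem \ref{weights}.

\section{Background in tame geometry}\label{s:tame}

A set is \emph{semialgebraic of complexity at most $k$} if it is a finite union of sets given by polynomial equations and strict inequalities, and the total number of polynomials times their largest degree is at most $k$. The complexity of a function is that of its graph. Invertible affine maps preserve complexity. A set defined by a fixed first-order formula from sets of bounded complexity again has bounded complexity \cite{BPR06}.

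Integrals of semialgebraic functions need not be semialgebraic, so we work in a larger class. \emph{Definable} will mean definable in the structure $\R_{\mathrm{an},\exp}$. Definable sets and functions include the semialgebraic ones. They are closed under first-order constructions, such as infima, derivatives and lexicographic minima. A \emph{definable family} is the family of fibres of one definable set. Taking the coefficients of the polynomials as parameters, we see that the semialgebraic subsets of $\R^n$ of complexity at most $k$ form a definable, indeed semialgebraic, family.

The structure $\R_{\mathrm{an},\exp}$ is o-minimal \cite{DM94}. Cell decomposition then gives the following.

\begin{theorem}[{\cite[Chapters 3, 4 and 7]{vdD98}}]\label{omin}\leavevmode
\begin{enumerate}
\item[(a)] For each definable family of subsets of $\R$ there is $N$ such that every member is a union of at most $N$ points and intervals.
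\item[(b)] For each definable family of functions $\R\to\R$ there is $N$ with the following property. For every member one can remove at most $N$ points so that, on each remaining interval, it is $C^1$ with monotone derivative.
\item[(c)] The boundary of a definable subset of $\R^n$ is a finite disjoint union of $C^1$ manifolds of dimension at most $n-1$.
\end{enumerate}
\end{theorem}

By (a) and Fubini's theorem, if $Y\subset\R^m\times\R$ is a null set from a definable family, then almost every fibre $\{t:(y,t)\in Y\}$ has at most $N$ points. Here $N$ depends only on the family.

\begin{theorem}[Comte, Lion and Rolin \cite{CLR00}]\label{CLR}
Let $F\ge0$ be semialgebraic on $\R^m\times\R^d$, and suppose that $\int F(p,x)\,dx<\infty$ for every $p$. Then $p\mapsto\int F(p,x)\,dx$ is definable.
\end{theorem}

\section{Some examples and cautions}\label{s:examples}

\subsection{Balanced hypersurfaces}\label{ss:balanced}
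By compactness and rescaling, it is enough to check the balance condition near each point. Let $\phi$ be $C^2$ and convex, and put $y=\xi-\eta$ and $q(s)=\frac{d^2}{ds^2}\phi(\eta+sy)\ge0$. Then
\[
D(\xi,\eta)=\int_0^1(1-s)q(s)\,ds,\qquad D(\eta,\xi)=\int_0^1sq(s)\,ds .
\]
All norms on polynomials of bounded degree are equivalent. So the two integrals are comparable whenever $q$ is uniformly comparable to the absolute value of such a polynomial. This covers uniformly convex $\phi$, where $q\sim|y|^2$, and all convex polynomials. It also covers $\phi(\xi)=|\xi|$ away from the origin, where $q\sim|\eta\wedge y|^2$.

A smooth plane curve of finite type is locally a graph with second derivative $\xi^mb(\xi)$, where $b(0)\ne0$. Each half of this arc is an affine image of part of a graph with second derivative $|\xi^mb(\xi)|$, so the same criterion applies.

Finally, let $\phi$ be smooth, convex and of finite line type, meaning that $\sum_{j=2}^m|\partial_e^j\phi|\gtrsim1$ for all unit vectors $e$. Then $q=p+O(|y|^{m+1})$ on $[0,1]$, where $p$ is a polynomial of degree at most $m-2$ with $\sup_{[0,1]}|p|\gtrsim|y|^m$. For small $|y|$, both integrals are comparable to $\sup_{[0,1]}|p|$.

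\subsection{Spherical shells}
Let $U=\{R<|z|<R+\delta\}$ with $\delta\le1\le R$. Then $L_U\sim\sqrt{R\delta}$, whereas $W_1(\one_U)\sim R$. After averaging at unit scale, the width becomes comparable to $R\delta\sim L_U^2$. So the width can replace the X-ray transform only after averaging, and only when $L_U\lesssim1$. The Whitney decomposition brings us to that case.

\subsection{A caution about level sets}
The planar weight
\[
w(x,t)=t^{-1}\one_{\{t>1,\ \sqrt t<x<2\sqrt t\}}
\]
has bounded X-ray transform. But the lines $x=\mathrm{const}$ show that $L_{\{w>s\}}\gtrsim1/s$ for small $s$, so $\int_0^\infty L_{\{w>s\}}\,ds=\infty$. Hence Theorem \ref{weights}(a) does not follow by applying the indicator case to each level set.

\section{Reduction to width estimates}\label{s:reduction}

For a real function $\psi$, write
\[
E_\psi f(x,t):=\int_{\R^d}e^{\mi(x\cdot\xi+t\psi(\xi))}f(\xi)\,d\xi .
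\]
We deduce Theorem \ref{main} from the next two statements.

\begin{theorem}\label{flux}
Let $0<\alpha\le1$, and let $\psi:\R^d\to\R$ be compactly supported with $\|\psi\|_{C^{1,\alpha}}\le C_0$. There is $A=A(d,\alpha,C_0)$ such that
\[
\int_{\R^n}|E_\psi f|^2\mu\le2W_A(\mu)\|f\|_2^2
\]
for every Borel function $\mu\ge0$ and every compactly supported $f\in L^2(\R^d)$.
\end{theorem}

\begin{theorem}\label{width}
Let $A>0$ and $A':=7\sqrt d\,A$. Let $U\subset\R^n$ be bounded and semialgebraic of complexity at most $k$, and let $\Phi$ be a Schwartz function on $\R^n$.
\begin{enumerate}
\item[(i)] If $|\{t:(x+tv,t)\in U\}|\le L\le1$ for all $x,v\in\R^d$, then $W_A(|\one_U*\Phi|)\lesssim L$.
\item[(ii)] If $\widehat\Phi$ has compact support in the open cone $\{(\zeta',\zeta_n):|\zeta_n|>A'|\zeta'|\}$, then $W_A(|\one_U*\Phi|)\lesssim1$.
\end{enumerate}
The constants depend only on $n$, $k$, $A$ and $\Phi$.
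\end{theorem}

\begin{remark}\label{nonconvex}
Neither statement involves convexity. Since $|Ef|^2$ has compact Fourier support, we may replace $\one_U$ by $\one_U*\Phi$ for a fixed $\Phi$. Theorems \ref{flux} and \ref{width}(i) then give the conclusion of Theorem \ref{main} for \emph{every} compact $C^{1,\alpha}$ hypersurface, provided that $L_U\le1$. By dilation, $E:L^2(\Sigma)\to L^2(U)$ is bounded for such a hypersurface whenever $U$ is semialgebraic and $L_U<\infty$.
\end{remark}

After a finite partition of $\Sigma$ and affine changes of variables, it suffices to treat $E=E_\phi$ acting on $L^2(B_1)$, where $\phi$ is $K$-balanced. By monotone convergence we may assume that $U$ is bounded. We may also assume that $L_U>0$, since otherwise $U$ is null. For the rest of this section, constants depend only on $n$, $k$ and $K$, and $\alpha:=1/K$.

\subsection{Rescaling a cap}
For $a\in B_1$ and $h>0$, define the cap
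\[
\theta(a,h):=\{\xi\in B_1:D(\xi,a)\le h\}.
\]
The next lemma is of a kind familiar from convex hypersurfaces of finite type \cite{BNW88} and from the engulfing property in Monge--Amp\`ere theory \cite{FM04}.

\begin{lemma}\label{cap}
For each $a\in B_1$ and $h>0$ there are an invertible linear map $T$ of $\R^d$ and a compactly supported real function $\psi$ with $\|\psi\|_{C^{1,\alpha}}\lesssim1$ such that
\begin{enumerate}
\item[(i)] $D(\xi,a)=h\psi(T^{-1}(\xi-a))$ for $\xi\in\theta(a,h)$;
\item[(ii)] $|T^{-1}(\xi-a)|\le\sqrt d\,M^{1/(1+\alpha)}$ for $\xi\in\theta(a,Mh)$ and $M\ge1$;
\item[(iii)] $D(\xi,\eta)\lesssim h|T^{-1}(\xi-\eta)|^{1+\alpha}$ for $\xi,\eta\in\theta(a,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $g(s)=D(\eta+sy,\eta)$, then $sg'(s)-g(s)=D(\eta,\eta+sy)$. Hence $(1+\alpha)g\le sg'\le(1+K)g$. For $\lambda\ge1$, and as long as all points lie in $B_{10}$, this gives
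\begin{equation}\label{growth}
\lambda^{1+\alpha}D(\eta+y,\eta)\le D(\eta+\lambda y,\eta)\le\lambda^{1+K}D(\eta+y,\eta).
\end{equation}
Put $K_1=2^{1+K}K$. By convexity and \eqref{growth}, for $|y|\le2$,
\[
D(a-y,a)\le D(a-y,a+y)\le2^{1+K}D(a,a+y)\le K_1D(a+y,a).
\]
So $\theta(a,h)-a$ lies in the symmetric convex body
\[
\{y:|y|\le2,\ D(a+y,a)\le K_1h,\ D(a-y,a)\le K_1h\}.
\]
By John's theorem, this body equals $TS$ for an invertible linear map $T$ and a convex body $S$ with $\overline B_1\subset S\subset\overline B_{\sqrt d}$. If $\xi\in\theta(a,Mh)$, then \eqref{growth} gives $a+M^{-1/(1+\alpha)}(\xi-a)\in\theta(a,h)$. This proves (ii).

Let $\widetilde\phi(\xi)=h^{-1}D(a+T\xi,a)$. Its height function is $\widetilde D(\xi,\eta)=h^{-1}D(a+T\xi,a+T\eta)$. By \eqref{growth}, $0\le\widetilde\phi\lesssim1$ on $4S$. Convexity then gives $|\nabla\widetilde\phi|\lesssim1$ on $3S$. Thus $\widetilde D(\eta+y,\eta)\lesssim1$ for $\eta\in3S$ and $|y|=1$, and \eqref{growth} yields
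\[
\widetilde D(\eta+y,\eta)\lesssim|y|^{1+\alpha},\qquad\eta\in3S,\ |y|\le1 .
\]
Since also $\widetilde D\lesssim1$ on $S\times S$, (iii) follows. For $\xi,\eta\in3S$ and $|y|=|\xi-\eta|\le\frac12$,
\[
(\nabla\widetilde\phi(\xi)-\nabla\widetilde\phi(\eta))\cdot y
=\widetilde D(\xi+y,\eta)-\widetilde D(\xi+y,\xi)-\widetilde D(\xi,\eta)\lesssim|y|^{1+\alpha}.
\]
So $\|\widetilde\phi\|_{C^{1,\alpha}(3S)}\lesssim1$. Take $\psi$ to be $\widetilde\phi$ times a smooth cutoff that equals $1$ on $S$, is supported in $S+B_1$, and has $C^2$ norm $O(1)$.
\end{proof}

Fix the constant $A$ that Theorem \ref{flux} provides for these functions $\psi$. To the cap $\theta(a,h)$ we attach the linear map
\[
\Lambda(x,t):=\big(T^{\mathsf T}(x+t\nabla\phi(a)),\,ht\big).
\]
If $f$ is supported in the cap and $\tilde f(\xi)=f(a+T\xi)$, then $|Ef|=|\det T|\,|E_\psi\tilde f|\circ\Lambda$. Theorem \ref{flux} therefore gives
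\begin{equation}\label{capflux}
\int|Ef(z)|^2\mu(\Lambda z)\,dz\le2h^{-1}W_A(\mu)\|f\|_2^2 .
\end{equation}
On the Fourier side, for all $\xi,\eta\in B_1$,
\begin{equation}\label{freq}
\big(\xi-\eta,\phi(\xi)-\phi(\eta)\big)=\Lambda^{\mathsf T}\zeta,\qquad
\zeta=\Big(T^{-1}(\xi-\eta),\frac{D(\xi,a)-D(\eta,a)}h\Big).
\end{equation}
For a Schwartz function $\Phi$, set $\Phi_\Lambda=|\det\Lambda|\,\Phi\circ\Lambda$. Then
\begin{equation}\label{conv}
\widehat{\Phi_\Lambda}(\Lambda^{\mathsf T}\zeta)=\widehat\Phi(\zeta),\qquad
\one_U*\Phi_\Lambda=(\one_{\Lambda U}*\Phi)\circ\Lambda,\qquad
\|\Phi_\Lambda\|_1=\|\Phi\|_1 .
\end{equation}
We write $f_\tau=f\one_\tau$.

\subsection{Near diagonal estimate}

\begin{lemma}\label{near}
If $\tau\subset\theta(a,h)$ and $h=1/L_U$, then $\int_U|Ef_\tau|^2\lesssim L_U\|f_\tau\|_2^2$.
\end{lemma}

\begin{proof}
Fix a real even Schwartz function $\Phi$ with $\widehat\Phi=1$ on $\{|\zeta'|\le2\sqrt d,\ |\zeta_n|\le1\}$. By \eqref{freq} and Lemma \ref{cap}(ii), $|Ef_\tau|^2=|Ef_\tau|^2*\Phi_\Lambda$. So \eqref{conv} and \eqref{capflux} give
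\[
\int_U|Ef_\tau|^2=\int|Ef_\tau|^2(\one_U*\Phi_\Lambda)\le2L_U\,W_A(|\one_{\Lambda U}*\Phi|)\|f_\tau\|_2^2 .
\]
The map $\Lambda$ sends lines to lines and multiplies time by $1/L_U$. Hence Theorem \ref{width}(i) applies to $\Lambda U$ with $L=1$.
\end{proof}

\subsection{Off diagonal estimate}
The next bound does not involve $L_U$.

\begin{lemma}\label{far}
There is a constant $M_0\ge2$ with the following property. Let $M_1\ge M_0$, $\tau\subset\theta(a,h)$ and $\tau'\subset\theta(a',h)$. Suppose that $D(\eta,a)$ and $D(\xi,a')$ lie in $[M_0h,M_1h]$ for all $\xi\in\tau$ and $\eta\in\tau'$. Then
\[
\Big|\int_UEf_\tau\,\overline{Ef_{\tau'}}\Big|\lesssim_{M_1}h^{-1}\|f_\tau\|_2\|f_{\tau'}\|_2 .
\]
\end{lemma}

\begin{proof}
Choose $M_0\ge2$ so that $M-1>2\sqrt d\,A'M^{1/(1+\alpha)}$ for all $M\ge M_0$. Then
\[
Z:=\bigcup_{M_0\le M\le M_1}\big\{\zeta:\ |\zeta'|\le2\sqrt d\,M^{1/(1+\alpha)},\ M-1\le|\zeta_n|\le M\big\}
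\]
is a compact symmetric subset of the cone in Theorem \ref{width}(ii). Fix a real even Schwartz function $\Phi$ whose Fourier transform equals $1$ on $Z$ and has compact support in that cone.

Let $\Lambda$ and $\Lambda'$ be the maps attached to the two caps, and let $F=Ef_\tau\overline{Ef_{\tau'}}$. By \eqref{freq} and Lemma \ref{cap}(ii), the Fourier support of $F$ lies in $\Lambda^{\mathsf T}Z$. By symmetry, it also lies in $(\Lambda')^{\mathsf T}Z$. Thus $F=F*\Phi_\Lambda*\Phi_{\Lambda'}$. With $G=\one_U*\Phi_\Lambda*\Phi_{\Lambda'}$ we get
\[
\Big|\int_UF\Big|^2=\Big|\int GF\Big|^2\le\int|G|\,|Ef_\tau|^2\cdot\int|G|\,|Ef_{\tau'}|^2 .
\]
Now $|G|\le\int|\Phi_{\Lambda'}(y)|\,|\one_{U+y}*\Phi_\Lambda|\,dy$, and each set $\Lambda(U+y)$ has complexity at most $k$. By \eqref{capflux}, \eqref{conv} and Theorem \ref{width}(ii), the first factor is $\lesssim_{M_1}h^{-1}\|f_\tau\|_2^2$. Exchanging $\Lambda$ and $\Lambda'$ bounds the second factor in the same way.
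\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\rho(\xi,\eta)=\max\{D(\xi,\eta),D(\eta,\xi)\}$. Parts (ii) and (iii) of Lemma \ref{cap} have two consequences. First, there is a constant $Q\ge1$ such that
\begin{equation}\label{triangle}
\rho(\xi,\eta)\le Q\max\{\rho(\xi,a),\rho(a,\eta)\},\qquad\xi,\eta,a\in B_1 .
\end{equation}
Second, a cap $\theta(a,h)$ contains only $O_\varepsilon(1)$ points whose mutual $\rho$-distances exceed $\varepsilon h$. We call this the packing bound.

For $j\ge0$ let $h_j=2^j/L_U$, and choose a maximal subset of $B_1$ with mutual $\rho$-distances greater than $h_j$. It is finite, because $B_1$ is itself a cap. Let $a_j(\xi)$ be a measurable choice of a point of this set with $\rho(\xi,a_j(\xi))\le h_j$. Put $M=2KQ^3M_0$ and
\[
N_j(\xi,\eta):=\one_{\{\rho(a_j(\xi),a_j(\eta))\le Mh_j\}} .
\]
Since $N_j\equiv1$ for large $j$, we have the finite expansion
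\[
1=N_0+\sum_{j\ge1}(N_j-N_{j-1})\quad\text{on }B_1\times B_1 .
\]
Write $\int_U|Ef|^2$ as an integral over $(\xi,\eta)\in B_1\times B_1$ and insert this expansion.

The term $N_0$ gives a sum of integrals $\int_UEf_\tau\overline{Ef_{\tau'}}$, where $\tau$ and $\tau'$ are level sets of $a_0$. By the packing bound, each level set occurs in $O(1)$ pairs. By Cauchy--Schwarz and Lemma \ref{near}, the sum is $O(L_U\|f\|_2^2)$.

For $j\ge1$, partition $B_1$ into the level sets of $(a_{j-1},a_j)$. On each product $\tau\times\tau'$ of two cells, $N_j-N_{j-1}$ is constant, with value $0$ or $\pm1$. Suppose that the value is not $0$. Then one of $N_{j-1},N_j$ equals $1$ and the other equals $0$, so \eqref{triangle} gives
\[
\frac{Mh_j}{2Q^2}\le\rho(\xi,\eta)\le Q^2Mh_j,\qquad\xi\in\tau,\ \eta\in\tau'.
\]
Using \eqref{triangle} once more, and $D\le\rho\le KD$, we find that $D(\eta,a_j(\xi))$ and $D(\xi,a_j(\eta))$ lie in $[M_0h_j,Q^3Mh_j]$. So Lemma \ref{far} applies with $h=h_j$ and $M_1=Q^3M$.

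For such a pair, $a_{j-1}(\eta)$ and $a_j(\eta)$ lie in a cap of height $O(h_j)$ about $a_j(\xi)$. By the packing bound, each cell again occurs in $O(1)$ pairs. Hence the $j$th term is $O(h_j^{-1}\|f\|_2^2)$. Altogether,
\[
\int_U|Ef|^2\lesssim\sum_{j\ge0}h_j^{-1}\|f\|_2^2=2L_U\|f\|_2^2 .
\]
This proves Theorem \ref{main}, assuming Theorems \ref{flux} and \ref{width}. \qed

\section{Estimates along Lipschitz graphs}\label{s:flux}

We now prove Theorem \ref{flux}. Let $u=E_\psi f$, and let $\mathcal M_\psi$ denote the Fourier multiplier on $L^2(\R^d)$ with symbol $\psi$. The function $u$ is smooth, $\partial_tu=\mi\mathcal M_\psi u$, and $\|u(\cdot,t)\|_2=\|f\|_2$ for all $t$. We begin with a trace estimate, close in spirit to the estimates for curved slabs in \cite{CIW24}.

\begin{lemma}\label{trace}
If $A=A(d,\alpha,C_0)$ is large enough, then every $g:\R^d\to\R$ with $\Lip g\le1/A$ satisfies
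\[
\int_{\R^d}|u(x,g(x))|^2\,dx\le2\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
By truncating $g$ and using Fatou's lemma, we may assume that $g$ is bounded. Let
\[
S(s)=\int|u(x,g(x)+s)|^2\,dx,\qquad S^*=\sup_{s\in\R}S(s).
\]
Fix $s$, and let $b_t(x)=\one_{\{g(x)+s<t\}}$. Integrate $\partial_t|u|^2$ over the region between the graph of $g+s$ and a horizontal hyperplane above it. Since $\mathcal M_\psi$ is self-adjoint, $\langle\mathcal M_\psi(b_tu),b_tu\rangle$ is real. We obtain
\begin{equation}\label{energy}
\|f\|_2^2-S(s)=2\operatorname{Re}\int_\R\big\langle\mi\mathcal M_\psi((1-b_t)u),\,b_tu\big\rangle_{L^2_x}\,dt .
\end{equation}
The integrand is $O(\|f\|_2^2)$ and vanishes unless $|t-s|\le\|g\|_\infty$. In particular, $S^*<\infty$.

Let $\chi$ be an even Schwartz function with integral $1$ and Fourier support in $B_1$, and let $\chi_j=2^{jd}\chi(2^j\cdot)$. Put $\psi_0=\psi*\chi_0$, and $\psi_j=\psi*(\chi_j-\chi_{j-1})$ for $j\ge1$. Then $\psi=\sum_{j\ge0}\psi_j$, and Taylor's formula gives $\|\psi_j\|_\infty\lesssim2^{-j(1+\alpha)}$. The convolution kernel of $\mathcal M_{\psi_j}$ is supported in $B_{2^j}$.

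Suppose that $b_t(x)=1$, $b_t(x')=0$ and $|x-x'|\le2^j$. Then $g(x)$ and $g(x')$ are both within $2^j/A$ of $t-s$. Consequently,
\[
\big|\langle\mathcal M_{\psi_j}((1-b_t)u),b_tu\rangle\big|\le\|\psi_j\|_\infty\int_{\{x:\,|t-s-g(x)|\le2^j/A\}}|u(x,t)|^2\,dx .
\]
The integral in $t$ of the right side is at most $\|\psi_j\|_\infty2^{j+1}A^{-1}S^*$. Summing over $j$ in \eqref{energy} gives
\[
S^*\le\|f\|_2^2+CA^{-1}S^*,\qquad C=C(d,\alpha,C_0).
\]
Take $A=2C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flux}]
By monotone convergence we may assume that $\mu$ is bounded and compactly supported. Let $W=W_A(\mu)$. Following the construction of width functions in \cite{ACP10}, set
\[
H(x,t):=\sup\Big\{\int_{-\infty}^t\mu(\gamma(r),r)\,dr:\ \Lip\gamma\le A,\ \gamma(t)=x\Big\}.
\]
Then $0\le H\le W$, and $H=0$ when $t$ is sufficiently negative. Extending a curve by a line segment shows that, for $t\le t'$,
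\begin{gather}
H(x',t')\ge H(x,t)\quad\text{if }|x'-x|\le A(t'-t),\label{cone}\\
H(x,t')-H(x,t)\ge\int_t^{t'}\mu(x,r)\,dr.\label{increase}
\end{gather}

For $0\le\lambda<W$, let $g_\lambda(x)=\inf\{t:H(x,t)>\lambda\}\in(-\infty,\infty]$. By \eqref{cone}, $g_\lambda(x')\le g_\lambda(x)+|x-x'|/A$. So $g_\lambda$ is either identically $\infty$, or finite with $\Lip g_\lambda\le1/A$. The second case occurs for $\lambda$ in an interval $J\subset[0,W)$. On $J\times\R^d$, the function $g_\lambda(x)$ is monotone in $\lambda$ and continuous in $x$, hence measurable.

Fix $x$. If $H(x,t)\le\lambda<H(x,t')$, then $t\le g_\lambda(x)\le t'$. By \eqref{increase}, the measure $\mu(x,t)\,dt$ is therefore dominated by the image of Lebesgue measure on $J$ under $\lambda\mapsto g_\lambda(x)$. Lemma \ref{trace} now gives
\[
\int|u|^2\mu\le\int_J\int_{\R^d}|u(x,g_\lambda(x))|^2\,dx\,d\lambda\le2W\|f\|_2^2 .\qedhere
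\]
\end{proof}

\section{A width bound for semialgebraic boundaries}\label{s:width}

In this section we prove Theorem \ref{width}.

\subsection{Setup and preliminary reduction}
Let $\omega(z)=(1+|z|^2)^{-n}$. Since $|\nabla\log\omega|\le n$,
\begin{equation}\label{slow}
\omega(z+y)\le e^{n|y|}\omega(z).
\end{equation}
For $z\in\R^n$ and $v\in\R^d$, define
\begin{equation}\label{Vdef}
V(z,v):=\int_{\R^d}\ \sum_{t:\,(x+tv,t)\in\partial U}\omega\big(z-(x+tv,t)\big)\,dx .
\end{equation}
This measures how often lines of velocity $v$ cross $\partial U$ near $z$.

By the observation after Theorem \ref{omin}, the sum has $O_{n,k}(1)$ terms for almost every $x$. We set it equal to $0$ when it has infinitely many terms. The integrand is then integrable in $x$. It is also semialgebraic jointly in $x$, $z$, $v$ and the parameters of $U$. By Theorem \ref{CLR}, $V$ is definable jointly in $z$, $v$ and those parameters. Let
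\[
\mu_U(z):=\inf_{|v|\le A'}V(z,v).
\]
As $U$ and $A$ vary, these functions form a definable family that depends only on $n$ and $k$. By \eqref{slow}, they are continuous.

\begin{proposition}\label{key}
$W_A(\mu_U)\lesssim_{n,k}1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{width}, assuming Proposition \ref{key}]
Fix $v$ with $|v|\le A'$, and write
\[
\one_U*\Phi(z)=\int_{\R^d}\int_{\{t:\,(x+tv,t)\in U\}}\Phi\big(z-(x+tv,t)\big)\,dt\,dx .
\]
The inner integral is over finitely many bounded intervals. Their endpoints correspond to points of $\partial U$, and each such point is an endpoint of at most two of them.

In case (i), each interval has length at most $L\le1$. We have $|\Phi|\lesssim\omega$. By \eqref{slow}, the integral over an interval is at most a constant times $L$ times the value of $\omega(z-\cdot)$ at an endpoint. Thus $|\one_U*\Phi(z)|\lesssim LV(z,v)$.

In case (ii), $\zeta\cdot(v,1)$ is bounded away from zero for $\zeta\in\operatorname{supp}\widehat\Phi$ and $|v|\le A'$. Define $\Psi_v$ by $\widehat{\Psi_v}(\zeta)=\widehat\Phi(\zeta)/(\mi\,\zeta\cdot(v,1))$. Then $\Phi=(v,1)\cdot\nabla\Psi_v$, and $|\Psi_v|\lesssim\omega$ uniformly in $v$. The fundamental theorem of calculus on each interval gives $|\one_U*\Phi(z)|\lesssim V(z,v)$.

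In both cases, take the infimum over $v$ and apply Proposition \ref{key}.
\end{proof}

\subsection{Replacing a Lipschitz curve by a definable one}
To prove Proposition \ref{key}, we fix a point on the Lipschitz curve and maximize $\mu_U$ over the horizontal slices of the cone with that vertex. The maximizers trace a definable curve, whose speed is bounded except near finitely many times. The next lemma chooses the vertex so that these times cannot account for most of the integral.

\begin{lemma}\label{base}
Let $\lambda$ be a finite measure without atoms on a compact interval $I$, and let $N\ge1$. There is $s\in I$ such that, for every set $P\subset\R$ with at most $N$ points,
\[
\lambda\big(\{t\in I:\dist(t,P)\ge\tfrac12|t-s|\}\big)\ge2^{-5N-1}\lambda(I).
\]
\end{lemma}

\begin{proof}
We may assume that $\lambda(I)>0$. Let $I_0=I$. Given $I_i$, take a shortest closed subinterval that carries at least half of its mass, and let $r_i>0$ be its length. Cut this subinterval into $16$ closed intervals of equal length, and let $I_{i+1}$ be the heaviest. Then $|I_{i+1}|=r_i/16$ and $\lambda(I_{i+1})\ge\lambda(I_i)/32$.

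Choose $s\in I_N$, and for $0\le i\le N$ let
\[
X_i=\{t\in I_i:|t-s|>r_i/3\}.
\]
By the minimality of $r_i$, we have $\lambda(X_i)\ge\lambda(I_i)/2\ge2^{-5N-1}\lambda(I)$. If $i<j$, $t\in X_i$ and $t'\in X_j$, then $|t'-s|\le r_i/16<|t-s|/5$.

For a given $p$, the condition $|t-p|<\frac12|t-s|$ implies $\frac23|p-s|<|t-s|<2|p-s|$. So the set where it holds meets at most one $X_i$. There are $N+1$ sets $X_i$ and at most $N$ points $p\in P$. Hence some $X_i$ is contained in the set in the statement.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
For $(x_0,s)\in\R^d\times\R$ and $t\in\R$, let $\sigma(t)$ be the lexicographically smallest point at which $\mu_U(\cdot,t)$ attains its maximum over the closed ball
\[
\{x:|x-x_0|\le A|t-s|\}.
\]
As $U$, $A$, $x_0$ and $s$ vary, the curves $\sigma$ form a definable family. By Theorem \ref{omin}(b), there is $N=N(n,k)$ such that each $\sigma$ has an exceptional set $P$ of at most $N$ points. On every component of $\R\setminus P$, the curve $\sigma$ is $C^1$ and each coordinate $\sigma_i'$ is monotone. Write $\Gamma(t)=(\sigma(t),t)$.

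We first claim that
\begin{equation}\label{crossing}
\int_{\R\setminus P}V(\Gamma(t),\sigma'(t))\,dt\lesssim_{n,k}1 .
\end{equation}
By Theorem \ref{omin}(c), $\partial U$ has a unit normal $\nu(y)$ at $\mathcal H^d$-almost every point $y$. Applying the area formula to the projection $(x,t)\mapsto x-tv$ of $\partial U$, we can rewrite \eqref{Vdef} as
\[
V(z,v)=\int_{\partial U}\omega(z-y)\,|\nu(y)\cdot(v,1)|\,d\mathcal H^d(y).
\]
The map $(t,y)\mapsto\Gamma(t)-y$ from $(\R\setminus P)\times\partial U$ to $\R^n$ has Jacobian $|\nu(y)\cdot\Gamma'(t)|$. By the area formula again, the left side of \eqref{crossing} equals
\[
\int_{\R^n}\omega(z)\,\#\{t\in\R\setminus P:\Gamma(t)-z\in\partial U\}\,dz .
\]
The set $\{(z,t):\Gamma(t)-z\in\partial U\}$ is null, and it belongs to a definable family that depends only on $n$ and $k$. So the counting function is $O_{n,k}(1)$ almost everywhere. This proves \eqref{crossing}.

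Now let $\Lip\gamma\le A$, let $I$ be a compact interval, and let $d\lambda=\mu_U(\gamma(t),t)\,dt$ on $I$. Choose $s$ by Lemma \ref{base}. Let $\sigma$ and $P$ correspond to $(x_0,s)=(\gamma(s),s)$, and put
\[
G=\{t\in I\setminus\{s\}:\dist(t,P)\ge\tfrac12|t-s|\}.
\]
Then $\lambda(I)\le2^{5N+1}\lambda(G)$.

Let $t\in G$ and $r=|t-s|$. Each $\sigma_i'$ is monotone on $[t-r/3,t+r/3]$. So $\sigma_i'(t)$ lies between the difference quotients of $\sigma_i$ over $[t-r/3,t]$ and $[t,t+r/3]$. Since $|\sigma(t')-x_0|\le A|t'-s|$ for all $t'$, both quotients have absolute value at most $(Ar+\frac43Ar)/(r/3)=7A$. Hence $|\sigma'(t)|\le A'$. Moreover, $\gamma(t)$ lies in the ball over which $\sigma(t)$ is a maximizer. Therefore
\[
\mu_U(\gamma(t),t)\le\mu_U(\Gamma(t))\le V(\Gamma(t),\sigma'(t)),\qquad t\in G .
\]
By \eqref{crossing}, $\lambda(G)\lesssim_{n,k}1$, and so $\lambda(I)\lesssim_{n,k}1$. Since $I$ and $\gamma$ were arbitrary, the proposition follows.
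\end{proof}

This completes the proof of Theorem \ref{main}.

\section{General semialgebraic weights}\label{s:weights}

We use two results of Hao, Wang and Zhang.

\begin{theorem}[{\cite[Theorems 4.2 and 5.1]{HWZ26}}]\label{HWZ}\leavevmode
\begin{enumerate}
\item[(i)] A semialgebraic set $U\subset\R^2$ of complexity at most $k$ satisfies $|U|\lesssim_kL_U^2$.
\item[(ii)] Let $\phi\in C^2([-1,1])$ with $1\le\phi''\le2$, and let $m(\xi,\eta)=\frac{\phi(\xi)-\phi(\eta)}{\xi-\eta}$. Let $I\subset[-2,2]$ be an interval, and let $g:I\to\R$ be semialgebraic of complexity at most $k$. Then the kernel
\[
\one_{\{|\xi-\eta|>\epsilon\}}\,\one_I(m(\xi,\eta))\,\frac{e^{\mi(\xi-\eta)g(m(\xi,\eta))}}{\xi-\eta}
\]
defines an operator of norm $O_k(1)$ on $L^2([-1,1])$, uniformly in $\epsilon>0$.
\end{enumerate}
\end{theorem}

By monotone convergence and homogeneity, we may assume in both parts of Theorem \ref{weights} that $w$ is bounded and compactly supported, with $\|Xw\|_\infty\le1$.

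\subsection{Proof of Theorem \ref{weights}(b)}
The sets $U_s=\{w>s\}$ have bounded complexity, and $L_{U_s}\le\min\{2R,1/s\}$. For $s\le R^n$ we apply Theorem \ref{main}. For $s>R^n$ we use $\|Ef\|_\infty\lesssim\|f\|_2$ and $|U_s|\lesssim R^{n-2}s^{-2}$. The last bound follows by applying Theorem \ref{HWZ}(i) to parallel two-dimensional slices. Thus
\[
\int|Ef|^2w\lesssim\Big(\int_0^{R^n}\min\{2R,s^{-1}\}\,ds+\int_{R^n}^\infty\frac{R^{n-2}}{s^2}\,ds\Big)\|f\|_2^2\lesssim\log R\,\|f\|_2^2 .
\]
\qed

\subsection{Proof of Theorem \ref{weights}(a)}
The argument in \cite{HWZ26} decomposes the X-ray transform of $\one_U$ into its level sets, which are semialgebraic. For a general semialgebraic weight they need not be. We use instead a decomposition with two parameters, whose total mass is controlled by the following lemma.

\begin{lemma}\label{log}
Let $\beta:(0,1)\to[1,\infty)$ be semialgebraic of complexity at most $k$, with $\log\beta(\lambda)\le1/\lambda$. Then $\int_0^1\log\beta(\lambda)\,d\lambda\lesssim_k1$.
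\end{lemma}

\begin{proof}
The graph of $\beta$ lies in the zero set of a nonzero polynomial of degree $O_k(1)$. At each point of the graph, the two largest terms of this polynomial have comparable absolute values. So $(0,1)$ is covered by $O_k(1)$ measurable sets $Y$, on each of which $\lambda^i\beta(\lambda)^j$ is comparable to a constant. Here $(i,j)\ne(0,0)$ is a pair of integers of size $O_k(1)$ that depends on $Y$.

If $j=0$, then $Y\subset[\lambda_0,C_k\lambda_0]$ for some $\lambda_0>0$, and $\int_Y\log\beta\le\int_Yd\lambda/\lambda\lesssim_k1$. If $j\ne0$, choose $\lambda_0\in Y$ with $Y\subset(0,2\lambda_0]$. On $Y$ we then have
\[
\log\beta(\lambda)\le\lambda_0^{-1}+C_k\big(1+|\log(\lambda/\lambda_0)|\big),
\]
and the integral of the right side over $(0,2\lambda_0]$ is $O_k(1)$.
\end{proof}

After cutting $\Sigma$ into short arcs and applying affine maps, we may assume that $E=E_\phi$ on $L^2([-1,1])$, with $1\le\phi''\le2$ and $\phi'(0)=0$. Then $|m(\xi,\eta)|\le2$. For a bounded, compactly supported Borel function $a$ on $[-2,2]\times\R$, set
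\[
\mathcal Q(a)=\iint f(\xi)\overline{f(\eta)}\int_\R a(m(\xi,\eta),c)\,e^{\mi c(\xi-\eta)}\,dc\,d\xi\,d\eta .
\]
As in \cite[Section 4]{HWZ26}, the substitution $c=x+m(\xi,\eta)t$ gives
\[
\int|Ef|^2w=\mathcal Q(a_w),\qquad a_w(m,c):=\int_\R w(c-mt,t)\,dt\le1 .
\]

Let $F\subset[-2,2]\times\R$ be a bounded semialgebraic set of complexity $O_k(1)$. By cell decomposition, $F$ is a disjoint union of $O_k(1)$ bands $\{m\in I,\ g_1(m)<c<g_2(m)\}$ of bounded complexity, together with finitely many graphs and subsets of vertical lines. Only the bands contribute to $\mathcal Q(\one_F)$, since the level sets of $m(\xi,\eta)$ are null. Integrating in $c$ over a band gives a bounded kernel. On $\{|\xi-\eta|>\epsilon\}$ it is a constant multiple of the difference of two kernels from Theorem \ref{HWZ}(ii). Letting $\epsilon\to0$, we obtain
\begin{equation}\label{QF}
|\mathcal Q(\one_F)|\lesssim_k\|f\|_2^2 .
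\end{equation}

For $p=(m,c)\in[-2,2]\times\R$ and $s>0$, let $L(p,s)=|\{t:w(c-mt,t)>s\}|$. This function is semialgebraic of complexity $O_k(1)$. It satisfies $a_w(p)=\int_0^\infty L(p,s)\,ds$ and $sL(p,s)\le1$. For $0<\lambda<1$, define
\[
\beta(p,\lambda):=\exp\int_{\{s:\,sL(p,s)>\lambda\}}\frac{ds}s .
\]
The domain of integration is a union of $O_k(1)$ intervals and points, bounded away from $0$ and $\infty$. So $\beta$ is a product of ratios of endpoints of these intervals. It is therefore semialgebraic of complexity $O_k(1)$. By Fubini's theorem and Chebyshev's inequality,
\[
a_w(p)=\int_0^1\log\beta(p,\lambda)\,d\lambda,\qquad\lambda\log\beta(p,\lambda)\le a_w(p)\le1 .
\]
Hence $\beta^*(\lambda):=\sup_p\beta(p,\lambda)$ satisfies the hypotheses of Lemma \ref{log}, with complexity $O_k(1)$.

For $r>0$, the set $F_{\lambda,r}=\{p:\beta(p,\lambda)>e^r\}$ is bounded and semialgebraic of complexity $O_k(1)$, and
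\[
a_w=\int_0^1\int_0^{\log\beta^*(\lambda)}\one_{F_{\lambda,r}}\,dr\,d\lambda .
\]
By \eqref{QF} and Lemma \ref{log},
\[
\int|Ef|^2w\lesssim_k\|f\|_2^2\int_0^1\log\beta^*(\lambda)\,d\lambda\lesssim_k\|f\|_2^2 .
\]
\qed

\begin{thebibliography}{CFK+26}

\bibitem[ACP10]{ACP10} G. Alberti, M. Cs\"ornyei and D. Preiss, \emph{Differentiability of Lipschitz functions, structure of null sets, and other problems}, Proceedings of the International Congress of Mathematicians (Hyderabad, 2010), Vol. III, 1379--1394.

\bibitem[BRV97]{BRV97} J. A. Barcel\'o, A. Ruiz and L. Vega, \emph{Weighted estimates for the Helmholtz equation and some applications}, J. Funct. Anal. 150 (1997), 356--382.

\bibitem[BPR06]{BPR06} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

\bibitem[BNW88]{BNW88} J. Bruna, A. Nagel and S. Wainger, \emph{Convex hypersurfaces and Fourier transforms}, Ann. of Math. 127 (1988), 333--365.

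\bibitem[Cai25]{Cai25} H. Cairo, \emph{A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137.

\bibitem[CFK+26]{CFK26} H. Cairo, I. Gottlieb Fenves, V. Kova\v c, I. Oliveira, D. Zakharov and R. Zhang, \emph{Power loss for the local Mizohata--Takeuchi estimate on smooth hypersurfaces}, arXiv:2611.22465.

\bibitem[CZ25]{CZ25} H. Cairo and R. Zhang, \emph{Power loss for the Mizohata--Takeuchi conjecture on $C^k$ convex hypersurfaces}, arXiv:2512.08064.

\bibitem[CIW24]{CIW24} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. 40 (2024), 1387--1418.

\bibitem[CSV07]{CSV07} A. Carbery, F. Soria and A. Vargas, \emph{Localisation and weighted inequalities for spherical Fourier means}, J. Anal. Math. 103 (2007), 133--156.

\bibitem[CLR00]{CLR00} G. Comte, J.-M. Lion and J.-P. Rolin, \emph{Nature log-analytique du volume des sous-analytiques}, Illinois J. Math. 44 (2000), 884--888.

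\bibitem[vdD98]{vdD98} L. van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.

\bibitem[DM94]{DM94} L. van den Dries and C. Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994), 19--56.

\bibitem[FM04]{FM04} L. Forzani and D. Maldonado, \emph{Properties of the solutions to the Monge--Amp\`ere equation}, Nonlinear Anal. 57 (2004), 815--829.

\bibitem[GWZ22]{GWZ22} S. Guo, H. Wang and R. Zhang, \emph{A dichotomy for H\"ormander-type oscillatory integral operators}, arXiv:2210.05851.

\bibitem[Gut18]{Gut18} L. Guth, \emph{Restriction estimates using polynomial partitioning II}, Acta Math. 221 (2018), 81--142.

\bibitem[HWZ26]{HWZ26} J. Hao, R. Wang and R. Zhang, \emph{Global Mizohata--Takeuchi for indicator weights of bounded complexity in $\R^2$}, arXiv:2610.27659.

\bibitem[Sha26]{Sha26} B. Shayya, \emph{Mizohata--Takeuchi with weights satisfying dimensionality properties}, arXiv:2612.08904.

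\bibitem[TVV98]{TVV98} T. Tao, A. Vargas and L. Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998), 967--1000.

\end{thebibliography}

\end{document}
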